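\documentclass[aps,12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\RN}{\mathcal R_N}
\begin{document}

\title{How far the degree of rigidity fixes the shape of\\
a harmonic oscillator wave packet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillator wave packets whose central moments are constant up to order $2N$ are
considered under a bound $\langle\exp(\beta\hat n^\alpha)\rangle\le A$ on the
centered state. For $1/2<\alpha\le1$ the appreciably occupied levels of every
such packet are shown to lie at least $2N-o(N)$ apart, and the largest possible
change of shape is $\exp[-(1+o(1))\beta(2N)^\alpha/2]$. For $\alpha=1$ it is found
together with its constant factor, which jumps at $\beta=\ln2$ and at an explicit
sequence of smaller values. The exponent $1/2$ is critical: below it there are
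packets that change shape although all their central moments are constant.
\end{abstract}

\maketitle

\section{\label{s1} Introduction}

Oscillator wave packets that move without deformation go back to
Schr\"odinger \cite{sch}, and displaced number states have long been known to
behave in this way \cite{sen,nieto}. Lin \cite{lin} proposed to grade the other
packets by the central moments $Q_K(t)$ of the position: the degree of rigidity
is at least $N$ if $Q_2,\ldots,Q_{2N}$ are constant. He showed that this holds
for displaced superpositions of number states of one parity whose levels are at
least $2N+2$ apart. He regarded a large $N$ as implying a small change of shape,
and $N=\infty$ as implying no change, but gave no estimate. The evolution of
moments of all orders has since been worked out \cite{briz,and,liv}, and states
with isotropic moments have been studied for light and for spins
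\cite{gold,bag}. It is also known that moments determine a state under an
analytic growth condition \cite{kkw}, but not in general \cite{app}. Recently Ma
\cite{ma} constructed subspaces of any finite dimension in which all states have
the same polynomial moments. To our knowledge, these works neither bound the
change of shape in terms of $N$ nor exhibit a nonstationary pure state with
stationary moments.

This leaves two questions. Are widely spaced levels necessary for a high degree
of rigidity, or only sufficient? And by how much can a packet of given degree
change its shape? We answer both for packets whose centered state obeys
$\langle\exp(\beta\hat n^\alpha)\rangle\le A$, where $\hat n$ is the number
operator. For $1/2<\alpha\le1$ we prove in Sec.~\ref{s2} an asymptotic converse
of Lin's result: levels with appreciable amplitudes must lie at least $2N-o(N)$
apart. This gives the sharp rate (\ref{rate}) at which the largest change of
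shape decreases. For $\alpha=1$ we find in Sec.~\ref{s3} its exact asymptotic
value, Eq.~(\ref{main}), for all $\beta$ and $A$. In Sec.~\ref{s4} we show that
the largest change tends to zero if and only if $\alpha\ge1/2$. In particular,
an infinite degree of rigidity does not by itself make the shape rigid.

Two of our tools are adapted from other subjects. The dimension count in
Sec.~\ref{s2} is modeled on the quantum Hamming bound \cite{ek}. The
cancellation of moments by finite differences on spaced levels is familiar from
binomial codes \cite{mich}.

\section{\label{s2} General results on the occupied levels}

We take $H=(p^2+x^2)/2$ and $\hbar=1$. The real normalized number states are
$h_n$, the lowering operator is $a$, and $\hat n=a^\dagger a$. A wave packet is
a normalized Schwartz function. Write it as $\e^{\ii p_0x}\varphi(x-x_0)$, where
$x_0$ and $p_0$ are its mean position and momentum, so that
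$\varphi=\sum c_nh_n$ is centered. At time $t$ the density about the moving
center is $|\varphi_t|^2$, where $\varphi_t=\sum c_n\e^{-\ii nt}h_n$. Hence
\begin{equation}
Q_K(t)=(\varphi,x_t^K\varphi),\qquad
x_t=(a\e^{-\ii t}+a^\dagger\e^{\ii t})/\sqrt2 .
\end{equation}
For $u=\sum u_nh_n$ and a polynomial $P$, define
\begin{equation}
B_d(u;P)=\frac{(u,P(\hat n)a^du)}{\sqrt{d!}}
=\sum_n\bar u_nu_{n+d}\,w_d(n)P(n),\qquad
w_d(n)=\binom{n+d}{d}^{1/2}.
\end{equation}
Then $\varphi$ is centered and has degree of rigidity at least $N$ if and only if
\begin{equation}\label{crit}
B_d(\varphi;P)=0\quad\text{whenever } d\ge1,\quad d+2\deg P\le2N .
\end{equation}
This is the usual relation between quadrature moments and normally ordered
moments \cite{wvo}. Indeed, $\varphi$ is centered exactly when $Q_1$ is constant.
Also, $x_t^K$ equals $:\!x_t^K\!:$ plus lower normally ordered powers with
constant coefficients. Thus $Q_1,\ldots,Q_{2N}$ are constant exactly when
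$(\varphi,a^{\dagger j}a^{j+d}\varphi)=0$ for $d\ge1$ and $2j+d\le2N$. Since
$a^{\dagger j}a^j$ is a polynomial of degree $j$ in $\hat n$, this is
Eq.~(\ref{crit}).

We measure the change of shape, and the trace distance to the nearest number
state, by
\begin{equation}
\Delta(\varphi)=\sup_{t,t'}\frac12\int
\bigl||\varphi_t|^2-|\varphi_{t'}|^2\bigr|\,dx,\qquad
\delta(\varphi)=\bigl(1-\max_n|c_n|^2\bigr)^{1/2}.
\end{equation}
A measurement cannot increase the trace distance, so $\Delta\le2\delta$. Fix
$0<\alpha\le1$, $\beta>0$ and $A>1$. Let $\RN$ be the set of unit vectors that
satisfy Eq.~(\ref{crit}) and
\begin{equation}\label{loc}
\sum_n|c_n|^2\e^{\beta n^\alpha}\le A .
\end{equation}
Roughly, $\alpha=1$ means Gaussian tails in $x$ and $p$, and $\alpha=1/2$ means
exponential tails. The suprema of $\Delta$ and $\delta$ over $\RN$ are denoted by
$\Delta_N$ and $\delta_N$. In this section and the next, $N$ is large and all
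estimates are uniform on $\RN$.

Suppose that $1/2<\alpha\le1$. Put $\ell=1$ if $\alpha=1$ and $\ell=\ln N$
otherwise. We will show the following.
\emph{For every $\lambda>0$ there is a constant $C$ such that, for large $N$ and
all $\varphi\in\RN$, any two distinct levels with
$|c_n|,|c_{n'}|\ge\e^{-\lambda N\ell}$ satisfy}
\begin{equation}\label{gap}
|n-n'|\ge2N-G,\qquad G=C(N\ell)^{1/\alpha}/N .
\end{equation}
Here $G=o(N)$, and $G$ is a constant when $\alpha=1$.

We need a simple estimate. There is a $C_0>0$, depending only on $\alpha$ and
$\beta$, such that for any sequence $J=O((N\ell)^{1/\alpha}/N)$ and all large $N$,
\begin{equation}\label{grow}
w_d(n)(1+n)^J\le\exp(\beta n^\alpha/4+C_0N\ell),\qquad n\ge0,\quad d\le2N .
\end{equation}
For $\alpha=1$ the sequence $J$ is bounded, and the negative binomial series gives
$w_d(n)^2\le\e^{\beta n/4}(1-\e^{-\beta/4})^{-d-1}$. For $\alpha<1$ the left
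side is at most $(1+n)^{2N}$, and the maximum of
$(1+n)^{2N}\e^{-\beta n^\alpha/4}$ is $\e^{O(N\ln N)}$. Now set
\[
\nu=2\lambda+C_0+2,\qquad
D=\bigl\lceil[(4C_0+4\nu+2)N\ell/\beta]^{1/\alpha}\bigr\rceil,\qquad
J=\lceil4D/N\rceil+9,
\]
and let $S=\{n:|c_n|\ge\e^{-\nu N\ell}\}$. By Eq.~(\ref{loc}), $S\subset[0,D]$.

The first step is to prove that $S$ has fewer than $J$ elements. Otherwise
select $J$ of them, and for $\deg P<J$ let $\|P\|$ be the maximum of $|P|$ on
the selected levels. For $0\le d\le N/2$ the vectors
\[
f=\frac{a^{\dagger d}}{\sqrt{d!}}P(\hat n)\varphi
=\sum_nc_nw_d(n)P(n)h_{n+d},\qquad\deg P<J,
\]
satisfy $\|f\|\ge\e^{-\nu N\ell}\|P\|$, so they form a space $V_d$ of dimension
$J$. These spaces are mutually orthogonal. In fact, for $d>d'$,
\[
\bar P_1(\hat n)a^da^{\dagger d'}P_2(\hat n)=P_3(\hat n)a^{d-d'},\qquad
\deg P_3\le d'+2J,
\]
and Eq.~(\ref{crit}) applies because $d+d'+4J\le2N$.

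For $n>D$, Lagrange interpolation at the selected integers gives
$|P(n)|\le Jn^{J-1}\|P\|\le(1+n)^J\|P\|$. By Eqs.~(\ref{loc}) and (\ref{grow}),
the terms with $n>D$ contribute to $\|f\|^2$ at most
\[
A\exp(-\beta D^\alpha/2+2C_0N\ell)\|P\|^2
\le A\e^{-(2\nu+1)N\ell}\|P\|^2\le\|f\|^2/2 .
\]
So every unit vector of $V_d$ has at least half its weight on the levels
$0,\ldots,D+N$. Sum this over orthonormal bases of all the $V_d$. The sum cannot
exceed the rank of the projection on these levels, whence $JN/4\le D+N+1$. This
contradicts the choice of $J$.

The second step isolates one term of Eq.~(\ref{crit}). Suppose that
$|c_n|,|c_{n+d}|\ge\e^{-\lambda N\ell}$ with $1\le d\le2N-2J$. By the first step
we may use the polynomial
\[
P(k)=\prod_{j\in S,\,j\ne n}\frac{k-j}{n-j},\qquad
|P(k)|\le(1+|k-n|)^J\le(1+k)^J(1+D)^J .
\]
Since $(1+D)^J\le\e^N$, Eqs.~(\ref{crit}), (\ref{loc}) and (\ref{grow}) give
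\[
\e^{-2\lambda N\ell}\le\sum_{k\notin S}|c_kc_{k+d}|w_d(k)|P(k)|
\le\e^{(C_0+1-\nu)N\ell}\sqrt A\sum_k\e^{-\beta k^\alpha/4}.
\]
Our choice of $\nu$ makes this false for large $N$, and Eq.~(\ref{gap}) follows.

To pass from amplitudes to shapes we use, for fixed $m$ and $n\to\infty$,
\begin{equation}\label{two}
\Delta(c_mh_m+c_nh_n)=2|c_mc_n|\,\|h_mh_n\|_1,\qquad
\|h_mh_n\|_1\sim\frac{2}{\pi^{3/2}}\Bigl(\frac2n\Bigr)^{1/4}\|h_m\|_1,
\end{equation}
where $\|\cdot\|_1$ is the $L^1$ norm. The equality holds because only the cross
term of the density depends on time. For the asymptotic formula, the values of
$h_n(0)$ and $h_n'(0)$, together with Gronwall's inequality for
$h_n''+(2n+1)h_n=x^2h_n$, give the standard approximation
\[
h_n(x)=\pi^{-1/2}(2/n)^{1/4}\bigl[\cos(\sqrt{2n+1}\,x-n\pi/2)+o(1)\bigr]
\]
uniformly for $|x|\le\ln n$. The mean of $|\cos|$ is $2/\pi$. The region
$|x|>\ln n$ is negligible by the Schwarz inequality and the Gaussian decay of
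$h_m$.

We can now conclude that \emph{for $1/2<\alpha\le1$,}
\begin{equation}\label{rate}
\ln\Delta_N\sim\ln\delta_N\sim-\tfrac12\beta(2N)^\alpha .
\end{equation}
By Eq.~(\ref{loc}), at least half the weight of $\varphi$ lies on the finitely
many levels with $\e^{\beta n^\alpha}\le2A$. Let $m$ be the most occupied of
these. Then $m$ is bounded and $|c_m|$ is bounded away from zero.
Equation (\ref{gap}) with $\lambda=1$ shows that every other level below $2N-G$
has amplitude less than $\e^{-N\ell}$, and the same holds with any larger
$\lambda$ for a suitable $C$. Taking $\lambda=1+\beta$, we get
\[
\delta(\varphi)^2\le2N\e^{-2\lambda N\ell}+A\e^{-\beta(2N-G)^\alpha},
\]
which gives both upper bounds. For the lower bounds, normalize
$h_0+\gamma\e^{-\beta(2N+1)^\alpha/2}h_{2N+1}$ with $0<\gamma^2<A-1$. This vector
lies in $\RN$, and Eq.~(\ref{two}) applies.

Purity is essential here. For $\alpha=1$, mix $h_0$ with the states
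$[h_n+(-1)^nh_{n+1}]/\sqrt2$, $0\le n\le N$, giving the latter the probabilities
$\pi_n=c\binom Nn(n+1)^{-1/2}(1+\e^\beta)^{-N}$. For a small constant $c$ the
mixture satisfies Eq.~(\ref{loc}). It also satisfies Eq.~(\ref{crit}), because an
$N$th difference annihilates polynomials of lower degree. The operator
$\sum(-1)^n|h_n\rangle\langle h_{n+1}|$ has norm one and zero mean in every
stationary state. Its mean in the mixture is
$\frac12\sum\pi_n\ge\frac c2(N+1)^{-1/2}[2/(1+\e^\beta)]^N$, which is
exponentially larger than $\e^{-\beta N}$. Thus mixed states can stay much
farther from the stationary ones than Eq.~(\ref{rate}) allows for wave packets.

\section{\label{s3} Exact results for the case of Gaussian tails}

For $\alpha=1$ the result can be made exact. Define
\begin{equation}
\eta(x)=(x+1)\ln(x+1)-x\ln x,\qquad
\beta_1=\infty,\quad\beta_2=\ln2,\quad\beta_j=\frac{\eta(j)}{2j}\quad(j\ge3).
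\end{equation}
Since $(\eta/x)'=-x^{-2}\ln(1+x)$, the $\beta_j$ decrease to zero; for example,
$\beta_3\approx0.375$ and $\beta_4\approx0.313$. Let $L$ be the integer with
$\beta_{L+1}\le\beta<\beta_L$, and put
\[
s=2N+3-2L,\qquad
\kappa=\max_{m:\,\e^{\beta m}<A}\|h_m\|_1\sqrt{A\e^{-\beta m}-1}.
\]
We will prove that \emph{for all $\beta>0$ and $A>1$, as $N\to\infty$,}
\begin{equation}\label{main}
\delta_N\sim\sqrt{A-1}\;\e^{-\beta s/2},\qquad
\Delta_N\sim\frac{4\kappa}{\pi^{3/2}}\,N^{-1/4}\e^{-\beta s/2}.
\end{equation}
Below we write $\epsilon=\e^{-\beta N}$ and $g(x)=\eta(x)-2\beta x$. The function
$g$ is strictly concave, with $g(0)=0$ and $|g''(x)|\le x^{-2}$.

We begin with the upper bounds. Apply Eq.~(\ref{gap}) with $\lambda=2\beta+L+2$,
and call a level significant if $|c_n|\ge\e^{-\lambda N}$. The significant
levels are $m=n_0<n_1<\cdots$, where $m$ is as in Sec.~\ref{s2} and
$n_k\ge m+k(2N-G)$. By Eq.~(\ref{loc}),
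\begin{equation}\label{split}
\varphi=c_mh_m+c_{n_1}h_{n_1}+O(\epsilon^{3/2}),\qquad
c_{n_1}=O(\epsilon),\qquad|c_m|\to1,
\end{equation}
with the remainder measured in norm. (If $n_1$ does not exist, its term is
omitted.) When $n_1\ge m+s$, Eq.~(\ref{loc}) also gives
$|c_{n_1}|^2\le(A\e^{-\beta m}-|c_m|^2)\e^{-\beta s}$. The upper bounds in
Eq.~(\ref{main}) then follow from Eqs.~(\ref{two}) and (\ref{split}). It remains
to show that $c_{n_1}=o(\epsilon)$ when $d=n_1-m<s$.

Assume on the contrary that $d<s$ and that $|c_{n_1}|/\epsilon$ stays away from
zero along a sequence of packets with $N\to\infty$. Then $2N-G\le d\le2N+2-2L$.
With $U_n=\bar c_nc_{n+d}w_d(n)$, Eq.~(\ref{crit}) gives
\begin{equation}\label{U}
\sum_nU_nP(n/d)=0,\qquad\deg P\le L-1 .
\end{equation}
Moreover $c\epsilon\le|U_m|\le N^{O(1)}\epsilon$ for some $c>0$.

Let $q=1$ if $L=1$, and $q=L+1$ otherwise. The inequality $\beta\ge\beta_{L+1}$
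says that $g(q)\le0$, and therefore $g'(q)<0$. For $n\ge d/2$, Stirling's formula
gives $w_d(n)^2=O(d^{-1/2}\e^{d\eta(n/d)})$. Using Eq.~(\ref{loc}) and concavity,
we obtain for these $n$
\[
|U_n|\le C'\epsilon N^{-1/4}\e^{dg(n/d)/2}
\le C'\epsilon N^{-1/4}\e^{g'(q)(n-qd)/2}.
\]
If $P$ has bounded coefficients, the terms of Eq.~(\ref{U}) with $n\ge q(2N-G)$
thus add up to $o(\epsilon)$. For smaller $n$ we have $w_d(n)\le2^{(q+1)N}$. By
the choice of $\lambda$, those terms in which $n$ or $n+d$ is not significant also
add up to $o(\epsilon)$.

Each remaining term has $n=n_k$ with $k<q$, and $n_{k+1}=n_k+d$, since $d$ is
too small to span two gaps. We call such an index $k$ a link; $k=0$ is one. The
corresponding points $n_k/d$ are bounded and at least $1/2$ apart. If there are
at most $L$ links, take $P$ to vanish at all of them except $k=0$. This gives
$U_m=o(\epsilon)$, a contradiction. In particular, the case $L=1$ is settled.

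Otherwise $L\ge2$ and all of $0,\ldots,L$ are links, so that $n_k=m+kd$ for
$k\le L+1$. Taking $P$ to vanish at all links except $0$ and $k$, we find that
$|U_{n_k}/U_m|$ is bounded above and away from zero. Write
$|c_{n_k}|=\exp[-d(\beta k+z_k)/2]$. Stirling's formula then yields
\begin{equation}\label{rec}
z_1=o(1),\qquad z_k+z_{k+1}=g(k)+o(1)\quad(1\le k\le L),
\end{equation}
while Eq.~(\ref{loc}) requires $z_k\ge-o(1)$. Solving for $z_{2j+1}$, we get for
$2\le2j\le L$
\begin{equation}\label{alt}
0\le\sum_{k=1}^j[g(2k)-g(2k-1)]
=\frac{g(2j)}2+\frac12\sum_{k=1}^j[g(2k)-2g(2k-1)+g(2k-2)].
\end{equation}
For $j=1$ this says $\beta\le\frac12\ln(27/16)<0.27<\beta_4$, which excludes
$L=2$ and $L=3$. If $L\ge4$, the case $j=2$ gives
\[
4\beta\le\eta(4)-\eta(3)+\eta(2)-\eta(1)<0.78 .
\]
Now take $j=\lfloor L/2\rfloor$. The second differences in Eq.~(\ref{alt}) are
negative and the first of them is $-\ln(64/27)$, so $g(2j)\ge\ln(64/27)>0.86$.
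As $\eta$ is increasing, $g(L+1)\ge g(2j)-4\beta>0$. This contradicts $g(q)\le0$
and completes the proof of the upper bounds.

We turn to packets that attain them. Fix $m$ and $\gamma>0$ with
$\e^{\beta m}(1+\gamma^2)<A$. Before normalization, put
\[
n_0=m,\qquad n_1=m+s,\qquad c_{n_0}=1,\qquad c_{n_1}=\gamma\e^{-\beta s/2}.
\]
If $L=1$, then $s=2N+1$ and Eq.~(\ref{crit}) already holds. For $L\ge2$ we add
levels, using the set of links $\mathcal L=\{0,1\}$ if $L=2$ and
$\mathcal L=\{0,2,3,\ldots,L\}$ if $L\ge3$. Set $n_{k+1}=n_k+s$ for
$k\in\mathcal L$. If $L\ge3$, set also $n_2=n_1+2N+1$. The only positive
difference of levels not exceeding $2N$ is $s$, and for $d=s$ Eq.~(\ref{crit})
involves polynomials of degree at most $L-2$. These are annihilated by the
divided difference on $L$ points. Hence Eq.~(\ref{crit}) holds if the amplitudes
are real and
\begin{equation}\label{dd}
c_{n_k}c_{n_{k+1}}w_s(n_k)=\frac{\tau_k}{\tau_0}\,c_{n_1}w_s(m),\qquad
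\tau_k=\prod_{j\in\mathcal L,\,j\ne k}\frac1{n_k-n_j},\qquad k\in\mathcal L .
\end{equation}
The ratios $\tau_k/\tau_0$ have nonzero limits, because $n_k=ks+O(1)$.

We claim that Eq.~(\ref{dd}) can be solved with
\begin{equation}\label{small}
|c_{n_k}|=\exp[-s(\beta k+z_k)/2+O(\ln N)],\qquad k\ge2,
\end{equation}
where the $z_k$ are positive constants. For $L=2$, Eq.~(\ref{dd}) determines
$c_{n_2}$ and gives $z_2=g(1)$, which is positive since $\beta<\ln2$. For
$L\ge3$ we are free to choose $z_2$, and Eq.~(\ref{dd}) then gives
$z_{k+1}=g(k)-z_k$ for $2\le k\le L$. Positivity of $z_k$ is a lower bound on
$z_2$ for even $k$ and an upper bound for odd $k$. These bounds are compatible
exactly when
\[
\Sigma_{ij}=g(i)-g(i+1)+\cdots+g(j)>0
\qquad(2\le i\le j\le L,\quad j-i\text{ even}).
\]
Now $\beta<\beta_L$ means $g(L)>0$, so $g(j)>0$. Also
\[
g(i)\ge\frac{g(i)}i-\frac{g(j)}j=\int_i^j\frac{\ln(1+x)}{x^2}\,dx
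\ge\int_i^j|g''(x)|\,dx .
\]
The number $2\Sigma_{ij}$ equals $g(i)+g(j)$ plus the second differences of $g$
centered at $i+1,i+3,\ldots,j-1$. These add up to at least $-\int_i^j|g''|$.
Therefore $2\Sigma_{ij}\ge g(j)>0$, which proves the claim.

By Eq.~(\ref{small}) the added levels contribute $o(1)$ to the sum in
Eq.~(\ref{loc}), which thus tends to $\e^{\beta m}(1+\gamma^2)<A$. The normalized
vector lies in $\RN$ and has the form (\ref{split}). We now let $\gamma^2$
increase to $A\e^{-\beta m}-1$, taking $m=0$ for $\delta_N$ and the $m$ that
attains $\kappa$ for $\Delta_N$. This proves Eq.~(\ref{main}).

For example, when $\beta_3\le\beta<\ln2$ the value of $\delta_N$ is approached by
\[
\varphi\propto h_0+\gamma\e^{-\beta s/2}h_s-\binom{2s}{s}^{-1/2}h_{2s},\qquad
s=2N-1 .
\]
The two classes of Ref.~\cite{lin} have gaps of at least $2N+2$, so their largest
$\delta$ is asymptotic to $\sqrt{A-1}\,\e^{-\beta(N+1)}$. They have the extremal
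exponential rate, and fall short of $\delta_N$ by the factor $\e^{\beta(L-1/2)}$.

\section{\label{s4} Wave packets with an infinite degree of rigidity}

Let $\mathcal R_\infty$ be the intersection of all the $\RN$. We note first that
$\Delta(\varphi)=0$ only for number states. If $\Delta(\varphi)=0$, then
$(\varphi,\e^{\ii\xi x_t}\varphi)$ is independent of $t$ for every real $\xi$.
All the $\varphi_t$ then have the same Weyl characteristic function. They
therefore agree up to phases, and $\varphi$ is an eigenvector of $H$.

\emph{For $\alpha=1/2$ one still has $\delta_N\to0$ and $\Delta_N\to0$.} This
follows from the classical uniqueness argument for the Stieltjes moment problem
\cite{akh}. For $\varphi\in\mathcal R_\infty$ and $d\ge1$, the function
$\sum_n\bar c_nc_{n+d}w_d(n)\cos(z\sqrt n)$ is analytic in the strip
$|\mathrm{Im}\,z|<\beta$, and all its derivatives vanish at zero. It vanishes
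identically, so by uniqueness of Fourier transforms every $\bar c_nc_{n+d}$ is
zero. Thus $\mathcal R_\infty$ consists of number states. The set defined by
Eq.~(\ref{loc}) is compact in norm, and $\delta$ and each $B_d(\cdot\,;P)$ are
continuous on it. The $\RN$ are therefore decreasing compact sets, and
$\delta_N\to0$.

Below this exponent the conclusion fails.
\emph{For every $\alpha<1/2$, $\beta>0$ and $A>1$, the set $\mathcal R_\infty$
contains a packet with $\Delta>0$.} We build it in stages. Put
\[
M_k=2^{k^2},\qquad T_k=(k!)^4,\qquad R_k=5T_kM_k^2 .
\]
Call a vector $u$ admissible at stage $k$ if it occupies only levels $n\le R_k$,
and $B_d(u;P)=0$ for $1\le d\le M_k$ and $\deg P<M_k$. We will show that for all
sufficiently large $k$, any $u$ admissible at stage $k-1$ with $\|u\|\le2$
extends to a vector $u+v_k$ admissible at stage $k$, where
\begin{equation}\label{step}
v_k\text{ occupies only levels in }(R_{k-1},R_k],\qquad
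0<\|v_k\|\le2^{-M_{k-1}/5}.
\end{equation}

Granting this, start from $h_0$, which is admissible at every stage, and form
$h_0+\sum_{k\ge k_0}v_k$. Since $R_k=M_{k-1}^{2+o(1)}$ and $\alpha<1/2$, we have
$R_k^\alpha=o(M_{k-1})$. Hence $\sum_{k\ge k_0}\|v_k\|^2\e^{\beta R_k^\alpha}$ is
as small as we wish for large $k_0$. In particular, the partial sums have norm at
most $2$. The series defining each $B_d$ converges absolutely, so it vanishes in
the limit. The normalized sum belongs to $\mathcal R_\infty$ and is not a number
state, as required.

To prove Eq.~(\ref{step}), drop the index $k$ and mark the quantities of stage
$k-1$ by a prime. Let
\[
I=\lceil7M'/k^2\rceil,\qquad n_i=Ti^2\quad(I<i\le I+M),\qquad n_*=n_{I+1}.
\]
For large $k$ the definitions give
\begin{equation}\label{sizes}
I\le M\le R',\quad n_*\ge8R',\quad n_*\ge M^2,\quad
n_{i+1}-n_i>2M,\quad n_{I+M}+M\le R .
\end{equation}
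The polynomials $P_j(z)=\prod_{i\ne j}(1-z/n_i)$ form a basis of those of degree
less than $M$. Put $\Omega_j=P_j(n_j)$. We need three estimates, uniform in
$i$, $j$ and $1\le d,l\le M$:
\begin{subequations}
\begin{eqnarray}
&&|\Omega_j|\ge2^{-o(M')},\label{e1}\\
&&|P_j(n_i+l)|\le12M^3|\Omega_i|,\label{e2}\\
&&|B_d(u;P_j)|\le2^{-M'+o(M')}w_d(n_*).\label{e3}
\end{eqnarray}
\end{subequations}

For the first, the product formula for the sine gives
$\prod_{i\ge1,\,i\ne j}|1-j^2/i^2|=1/2$. The factors with $i>I+M$ are less than
$1$, and those with $i\le I$ are less than $(2M/i)^2$. Thus
$|\Omega_j|\ge\frac12[I/(2\e M)]^{2I}=\exp[-O(M'/k)]$.

For the second, let $z=n_i+l$. By the spacing in Eq.~(\ref{sizes}),
\[
\Bigl|\frac{P_i(z)}{\Omega_i}\Bigr|\le\prod_{j\ne i}\Bigl(1+\frac1{2|i-j|}\Bigr)\le3M,
\qquad
\Bigl|\frac{P_j(z)}{P_i(z)}\Bigr|=\frac{l}{|n_j-z|}\frac{n_j}{n_i}\le4M^2
\quad(j\ne i).
\]

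For the third, the moduli of the Taylor coefficients of $P_j$ are bounded by the
coefficients of $\prod_{i\ge1}[1+z/(Ti^2)]$. At $z=2R'$ this product is at most
$\exp(\pi\sqrt{2R'/T})=2^{o(M')}$. On $[0,R']$, therefore, $|P_j|\le2^{o(M')}$,
and $P_j$ differs from its Taylor polynomial of degree $M'-1$ by at most
$2^{-M'+o(M')}$. If $d\le M'$, that Taylor polynomial contributes nothing to
$B_d(u;P_j)$, and $w_d(n)\le w_d(n_*)$ for $n\le R'$. If $d>M'$, we use instead
$w_d(n)/w_d(n_*)\le[(R'+M)/n_*]^{d/2}\le2^{-d}$. Since
$\sum|u_nu_{n+d}|\le4$, Eq.~(\ref{e3}) follows in both cases.

We seek $v$ in the form
\begin{equation}
v=r\sum_i\Bigl[h_{n_i}+\sum_{l=1}^M
\frac{\theta_{il}\,y_{il}}{\Omega_i}h_{n_i+l}\Bigr],\qquad
r=2^{-M'/4},\qquad\theta_{il}=\frac{w_l(n_*)}{w_l(n_i)}\le1,
\end{equation}
with complex unknowns $y_{il}$. The groups of levels belonging to different $i$
are more than $M$ away from one another and from the levels of $u$. No cross
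terms between them occur for $d\le M$. Dividing $B_d(u+v;P_j)=0$ by
$r^2w_d(n_*)$, we get
\begin{equation}\label{fix}
y_{jd}=-\frac{B_d(u;P_j)}{r^2w_d(n_*)}
-\sum_i\sum_{l=1}^{M-d}\bar y_{il}\,y_{i,l+d}\,\theta_{il}^2\,
\frac{w_d(n_*+l)}{w_d(n_*)}\,\frac{P_j(n_i+l)}{\Omega_i^2}.
\end{equation}
Here we used the identity $\theta_{i,l+d}\,w_d(n_i+l)=\theta_{il}\,w_d(n_*+l)$.
The ratio $w_d(n_*+l)/w_d(n_*)$ is at most $(1+M/n_*)^{M/2}\le2$. If all
$|y_{il}|\le r$, the three estimates bound the right side of Eq.~(\ref{fix}) by
\[
2^{-M'/2+o(M')}+24M^5r^2\,2^{o(M')}\le r .
\]
Brouwer's fixed point theorem gives a solution in this polydisk. The resulting
$v$ is nonzero and has norm at most $r\,2^{o(M')}$. This proves Eq.~(\ref{step}).

If Eq.~(\ref{loc}) is dropped altogether, the degree of rigidity gives no bound
on the change of shape. \emph{Centered packets with an infinite degree of
rigidity are dense in the unit sphere of $L^2$.} To see this, let $u$ be a
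finite superposition with $B_d(u;P)=0$ for $d\ge1$ and $d+2\deg P<K$. For $K=1$
this is no restriction. For each $(j,d)$ with $d\ge1$ and $2j+d=K$, add $j+1$
pairs of levels $(n,n+d)$. Take all the lower levels $n$ to be distinct members of
$\{R,2R,\ldots,K^2R\}$, with $R$ large.

Choose the amplitudes, of equal modulus within each pair, so that these $j+1$
pairs add to $B_d(\cdot\,;P)$ the $j$th divided difference of $P$ multiplied by
$-B_d(u;z^j)$. This enforces the conditions of order $K$ and preserves the
earlier ones. The squared amplitudes are $O(R^{-j-d/2})=O(R^{-K/2})$, so the
added vector $v$ satisfies $\sum|v_n|^2n^{(K-1)/2}=O(R^{-1/2})$. Given
$\sigma>0$, take $R$ so large that this sum is below $\sigma^24^{-K}$, and
repeat for $K=1,2,\ldots$. The limit lies within $\sigma$ of the starting vector.
Its coefficients decay faster than any power, so it is a Schwartz function, and
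it satisfies Eq.~(\ref{crit}) for all $N$. Normalizing it proves the assertion.
Finally, $\Delta$ is continuous in norm and is close to $1$ for a strongly
squeezed Gaussian. Its supremum over packets of infinite degree is therefore $1$.

\section{\label{s5} Summary}

We have determined how far the degree of rigidity controls the shape of an
oscillator wave packet under the bound (\ref{loc}). For $1/2<\alpha\le1$, gaps of
nearly $2N$ between appreciably occupied levels are necessary, and the largest
change of shape obeys Eq.~(\ref{rate}). For $\alpha=1$ its exact asymptotic value
is given by Eq.~(\ref{main}), and it is approached by packets with at most $L+2$
levels. For $\alpha<1/2$ a packet can change its shape while all its central
moments stay constant. At $\alpha=1/2$ the largest change tends to zero, at a
rate that we have not determined.

\end{document}
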